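# Anomalous trajectories of single photons to arbitrary order and with near-certain detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trajectory of a photon can be defined by the weak path markers whose records it brings to a detector. Zhou *et al.* observed such a trajectory that fails to lead from the source to the detector. It appeared at a dark port, reached with a probability of the order of the marking probability $\epsilon$, and its missing arms reappear at order $\epsilon^2$. We show theoretically that neither limitation is necessary. For every $n$ and every $\delta>0$ we construct a passive interferometer that delivers the photon with probability above $1-\delta$, although every route to the detector contains an arm whose record has probability $O(\epsilon^n)$. We also derive sharp limits. At a bright port, order $n$ can be reached if and only if routes of $2^n-1$ arms are allowed. If the routes cross a border toward the detector at most $N$ times, the largest detection probability with no first-order record of these crossings is exactly $[(N-1)/(N+1)]^2$.

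## I. INTRODUCTION

A classical particle that starts in one laboratory and ends in another has crossed the border between them, and a sensitive probe on the border will register its passage. For a quantum particle, the probe must be weak enough to preserve interference. Its record then depends on where the particle is finally found, and the places that hold a record need not form a continuous path [1,2].

Zhou *et al.* [3] demonstrated this with single photons in a nested Mach-Zehnder interferometer. In one configuration they found an isolated loop next to an ordinary continuous path. In another they blocked the ordinary path, and only the loop remained. These observations leave room for a conservative reading. When a sizable fraction of the photons arrives, a continuous path is present. When it is absent, almost no photons arrive, and the path returns at the next order in the coupling.

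In this work we show that this reading fails in general. We construct interferometers in which the photon almost always arrives, while no continuous path from source to detector appears up to any prescribed order. We also prove that a continuous path always appears eventually, and we find the exact worst-case order, which is logarithmic in the length of the interferometer. The table compares the ideal predictions.

| Configuration | Detection probability as $\epsilon\to0$ | First order at which a complete route appears |
|---|---|---|
| Ref. [3], Fig. 1(b) | $1/9$ | $\epsilon$ |
| Ref. [3], Fig. 1(c) | $2\epsilon/9$ | $\epsilon^2$ |
| This work | above $1-\delta$, for any $\delta>0$ | $\epsilon^n$ or higher, for any $n$ |

Throughout, a route follows the direction in which light propagates. We will see that this is essential: if direction is ignored, no interferometer can improve on the one-order gap of Ref. [3].

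## II. OPERATIONAL DEFINITION OF THE ORDER OF A TRAJECTORY

Our starting point is Vaidman's weak-trace criterion [1], tested with classical light by Danan *et al.* [2] and with spectrally marked single photons in Ref. [3]. The higher-order traces in the gaps of that interferometer are well known [4–7]. They are related to sequential weak values [8], which have been proposed as a way to recover continuity [9,10].

Aharonov and Vaidman [6] moved the trace in a communication channel to second order, and their scheme has been realized [11,12]. There the photon keeps a continuous first-order route that avoids the channel. A continuous trace also survives, in one of the three boxes, for the disappearing and reappearing particle of Refs. [13,14]. We borrow from those two works the idea of mixing a positive and a negative weak value so that both vanish. What we add is to reuse one negative weak value until every route is interrupted, to iterate this construction, and to prove matching limits. We know of no earlier scheme that interrupts every route to arbitrary order or with near-certain detection.

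We describe an interferometer by a finite directed graph without directed cycles. Its edges are the *arms*. Its vertices, the *junctions*, are passive linear multiports and may have unobserved exits. A *route* is a directed path from the source $s$ to the detector $t$, and every arm lies on a route. If arm $e$ multiplies the wave by $z_e$, the amplitude at the detector is

$$T(z)=\sum_{\pi}a_\pi\prod_{e\in\pi}z_e ,\tag{1}$$

where $\pi$ runs over the routes. In our general bounds the arms and the detector may have several internal modes, so $a_\pi$ may be a vector. Our constructions use one mode per arm.

As in Refs. [5,6], every arm has its own marker, prepared in a state $|0\rangle$. A passing photon applies to it a unitary $Z_e$ with

$$\langle0|Z_e|0\rangle=c=\sqrt{1-\epsilon},\qquad 0<\epsilon<1 .$$

The junctions do not act on the markers. A marker found orthogonal to $|0\rangle$ is a *record* of its arm.

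For a phase modulator of depth $\beta$ and frequency $\Omega_e$, the marker is the sideband index belonging to $\Omega_e$, and $\epsilon=1-J_0(\beta)^2$. Here we idealize all combination frequencies as distinct and resolved. We count every spectral line that involves $\Omega_e$, so our upper bounds also apply to the single line measured in Ref. [3].

For a polynomial $F$, write $\|F\|=\|F(Z)|0\cdots0\rangle\|$. This norm is multiplicative for scalar polynomials in disjoint sets of variables. It is at most 1 for the amplitude between any two ports of a passive network. Let $P$ be the detection probability, and let $p_e$ be the probability of detection together with a record of $e$. Only the routes through $e$ disturb its marker, and they contribute $z_e\,\partial_eT$ to Eq. (1). Therefore

$$P=\|T\|^2,\qquad p_e=\epsilon\,\|\partial_eT\|^2 \tag{2}$$

at every marking strength.

Now expand around the unmarked interferometer, $z=1$:

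$$T=\sum_S m(S)\prod_{e\in S}(z_e-1),\qquad m(S)=\sum_{\pi\supseteq S}a_\pi .\tag{3}$$

We call the port *bright* if $P_0=|m(\emptyset)|^2>0$. For a bright single-mode port, $m(S)/m(\emptyset)$ is the sequential weak value of the arms in $S$. We define the *order* of an arm by

$$\nu(e)=\min\{|S|:\ e\in S,\ m(S)\ne0\}.\tag{4}$$

The vector $(Z_e-1)|0\rangle$ has squared norm $\epsilon+O(\epsilon^2)$ and overlap $O(\epsilon)$ with $|0\rangle$. After normalization, different terms of Eq. (3) thus become orthogonal as $\epsilon\to0$. It follows that $p_e/\epsilon^{\nu(e)}$ tends to a positive constant, so the order can be read from the counts. If no set qualifies in Eq. (4), then $p_e=0$ and $\nu(e)=\infty$. The trajectory of Ref. [3] is the set of arms of order 1.

Finally, a *border* divides the junctions between Alice, who holds the source, and Bob, who holds the detector. A *forward arm* leads from Alice to Bob, and a *return arm* leads back. Every route contains a forward arm. We write $N$ for the largest number of forward arms on a route, and $L$ for the largest number of arms of any kind on a route.

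## III. DETAILED INTERFEROMETRIC SETUP

The smallest setup rewires the four beam splitters and five modulators of Ref. [3].

```
Alice   source -> BS1 ------ X -----> BS3
                     \               ^   \
                      E           R /     F
                       v           /       v
Bob                    BS2 -------+        BS4 -> detector
                         \                  ^
                          +------- Y -------+
```

FIG. 1. The five-arm interferometer. $E$ and $F$ are forward arms, and $R$ is a return arm.

BS1 sends $2/3$ of the intensity into $E$ and $1/3$ into $X$. BS2 divides $E$ equally between $R$ and $Y$. BS3 is balanced, and its dark output feeds $F$. BS4 combines $Y$ and $F$ with intensity weights $1/3$ and $2/3$. With suitable phases,

$$T=\tfrac13\,(z_Ez_Y+z_Xz_F-z_Ez_Rz_F).\tag{5}$$

Equation (2) gives $P_0=1/9$ and

$$p_X=p_Y=p_R=\frac{\epsilon}{9},\qquad p_E=p_F=\frac{2\epsilon}{9}(1-c^3)\simeq\frac{\epsilon^2}{3}.$$

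The port is as bright as in Fig. 1(b) of Ref. [3]. Yet the only first-order record on the border belongs to the arm that leads from Bob back to Alice.

The general setup can be pictured as follows. Alice divides the photon among $M$ feeder beams and one shuttle beam. Each feeder crosses the border together with the shuttle, through a Mach-Zehnder interferometer. Bob keeps the feeder and sends the shuttle back for the next one. In each crossing, the wave from the source occupies one arm, while the wave traced back from the detector occupies the other. To raise the order, we replace both arms of every crossing by a whole device of this kind.

To make this precise, call a single-mode network a *link* if it has one input at Alice and one observed output at Bob. The link $\Lambda_1$ is a single forward arm. Let $\Lambda$ be a link with unmarked amplitude $\tau>0$, and let $M\ge2$. Put

$$y=(1+M\tau^{M-1})^{-1/2},\qquad x=y\,\tau^{(M-1)/2},$$

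so that $Mx^2+y^2=1$. For $j=1,\dots,M$ define

$$\psi_j=(x,\;y\tau^{j-1}),\qquad \phi_j=(x,\;-y\tau^{M-j}).\tag{6}$$

These vectors are orthogonal, because $x^2=y^2\tau^{M-1}$. Hence the matrix $H_j$ with rows $\psi_j/|\psi_j|$ and $\phi_j/|\phi_j|$ describes a lossless beam splitter. We build a new link $\Lambda'$ in four steps.

1. Alice divides the input among $M$ feeders, each with amplitude $x$, and the shuttle, with amplitude $y$.
2. At stage $j$ she mixes feeder $j$ and the shuttle on $H_j$. Its first and second outputs enter two copies of $\Lambda$, called $E_j$ and $F_j$, each with its own markers.
3. Bob mixes the outputs of the two copies on $H_j^{\mathsf T}$. He keeps the first output as collector $j$. The second is the shuttle, which returns to Alice if $j<M$.
4. Bob combines the collectors, each with coefficient $x$, and the final shuttle, with coefficient $-y$, into the output.

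Each beam splitter forms one junction with the adjoining ends of its two copies. The divider belongs to the first junction of stage 1, and the combiner to the last junction of stage $M$. All other connections are marked arms. The forward arms of $\Lambda'$ are exactly the forward arms of the copies. The longest routes visit every stage, so

$$N'=MN,\qquad L'+1=M(L+1).\tag{7}$$

Without markers, each stage acts as $\tau$ times the identity. The amplitude of the new link is therefore

$$\tau'=Mx^2\tau-y^2\tau^M=\frac{(M-1)\,\tau^M}{1+M\tau^{M-1}}>0.\tag{8}$$

For the same reason, $\psi_j$ is the pair of amplitudes entering stage $j$, and $\phi_j$ is the pair of amplitudes from its outputs to the output of $\Lambda'$. Their orthogonality gives the property we need:

**(D)** *Without markers, no light from the input enters $F_j$, and no light leaving $E_j$ reaches the output.*

Starting from $\Lambda_1$ and using integers $M_1,\dots,M_{n-1}\ge2$ in turn, we obtain links $\Lambda_2,\dots,\Lambda_n$. Their amplitudes $\tau_k$ follow from Eq. (8) with $\tau_1=1$. Figure 1 is $\Lambda_2$ with $M_1=2$, after removing the two arms that never contribute.

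## IV. RESULTS AND DISCUSSION

We begin with the records left in these links.

**Result 1.** *The link $\Lambda_n$ has $N=M_1\cdots M_{n-1}$ and $L=2N-1$. For every $\epsilon$ and every forward arm $f$,*

$$p_f\le\epsilon\,(2L\epsilon)^{n-1},\qquad \sqrt P\ge\tau_n-L\epsilon .\tag{9}$$

*For any integer $Q\ge2$, the choice $M_k=5^{\,n-k}Q$ gives $\tau_n\ge1-1/Q$.*

In particular, $Q>4/\delta$ and $\epsilon<\delta/(4L)$ give $P>1-\delta$, while every route contains an arm of order at least $n$. The beam splitters do not depend on $\epsilon$.

The values of $N$ and $L$ follow from Eq. (7). To prove Eq. (9), we first bound the effect of the markers on one amplitude. Let $\alpha(z)$ be the amplitude between two ports of a passive network, joined by paths of at most $L$ arms. We claim that

$$\|\alpha-\alpha(1)\|^2\le2L\epsilon,\qquad \|\alpha\|\ge|\alpha(1)|-L\epsilon .\tag{10}$$

Keep only the part of the network that lies on these paths, and treat any absorption as additional exits. Let $\Xi(z)$ be the vector of amplitudes at all exits of this part. It has $\alpha$ as a component, and $\|\Xi\|=|\Xi(1)|=1$.

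The polynomial $g(u)=\langle\Xi(1),\Xi(u,\dots,u)\rangle$ has degree at most $L$. It satisfies $g(1)=1$, and passivity gives $|g|\le1$ on the unit disk. Bernstein's inequality states that a polynomial of degree at most $L$ bounded by 1 on the disk has derivative bounded by $L$ there. Averaging over the initial marker state replaces each $Z_e$ by $c$, so

$$\|\Xi-\Xi(1)\|^2=2-2\,\mathrm{Re}\,g(c)\le2L(1-c)\le2L\epsilon .$$

This proves the first part of Eq. (10). The second follows from $\|\alpha\|\ge|\alpha(c,\dots,c)|$ and Bernstein's inequality for $\alpha(u,\dots,u)$. Applied to $T$, it is the bound on $P$ in Eq. (9).

Now let $f$ be a forward arm in one copy of $\Lambda$ inside $\Lambda'$. The copy has a single input and a single output, so

$$\partial_fT_{\Lambda'}=\alpha_{\rm in}\,(\partial_fT_\Lambda)\,\alpha_{\rm out}.\tag{11}$$

Here $\alpha_{\rm in}$ leads from the input of $\Lambda'$ to the copy, and $\alpha_{\rm out}$ from the copy to the output of $\Lambda'$. The three factors involve markers before, inside and after the copy, respectively, so their norms multiply. By (D), one of the outer factors vanishes at $z=1$, and Eq. (10) bounds its squared norm by $2L\epsilon$. The other has norm at most 1. Each of the $n-1$ levels thus multiplies $\|\partial_fT\|^2$ by at most $2L\epsilon$. This quantity equals 1 for $\Lambda_1$, so Eq. (2) gives the bound on $p_f$.

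It remains to bound $\tau_n$. If $\tau\ge1-1/M$, then $\tau^{1-M}<3$, and Eq. (8) gives

$$\tau'=\frac{\tau\,(M-1)}{M+\tau^{1-M}}\ge\Big(1-\frac1M\Big)\Big(1-\frac4M\Big)\ge1-\frac5M .$$

By induction, $\tau_k\ge1-1/(5^{n-k}Q)$ for $k=1,\dots,n$. This completes the proof. ∎

The argument tolerates imperfections. If the amplitudes in (D) have modulus at most $\Delta$ at every level, the factor $2L\epsilon$ becomes $(\Delta+\sqrt{2L\epsilon})^2$. One may also place markers on the connections inside the multiport junctions, which only increases $L$.

**Second order.** For $n=2$ we can be more explicit. All $H_j$ are balanced, $x=y=(M+1)^{-1/2}$, and $\tau_2=(M-1)/(M+1)$. Let $yG_j$ be the shuttle amplitude entering stage $j$. Denote the feeders by $X_j$, with $z_{X_1}=1$, and the return arms by $R_j$. Then $G_1=1$ and

$$G_{j+1}=z_{R_j}\Big[\frac{z_{E_j}+z_{F_j}}2\,G_j+\frac{z_{E_j}-z_{F_j}}2\,z_{X_j}\Big].$$

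The two fractions produce orthogonal marker states whose squared norms add to 1. Hence $\|G_j\|=1$, and the mean of $G_j$ in the initial marker state is $c^{2j-2}$. The amplitudes $y(z_{X_j}\pm G_j)/\sqrt2$ entering $E_j$ and $F_j$ then have squared norms at most $2y^2$ and $y^2(1-c^L)$, respectively. The same calculation from the detector exchanges the roles of $E_j$ and $F_j$. Since $2(1-c^L)\le L\epsilon$,

$$p_{R_j}=\frac{\epsilon}{(M+1)^2},\qquad \frac{p_f}{p_{R_j}}\le(2M-1)\,\epsilon .\tag{12}$$

The modulation depth $0.025$ of Ref. [3] corresponds to $\epsilon\simeq3.1\times10^{-4}$. With ideal optics and $M=19$, Eqs. (9) and (12) give $P>0.78$, and every forward record is below $1.2\%$ of each return record. The ideal detection probability in Fig. 1(c) of Ref. [3] is about $7\times10^{-5}$.

**The isolated loop.** The links also deepen both anomalies of Ref. [3]. Replace the arms $E$ and $F$ of that experiment, which lead into and out of the inner interferometer, by copies of $\Lambda_n$. Then

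$$T=\tfrac13\big[z_C+T_E\,(z_A-z_B)\,T_F\big],$$

with $z_C$ omitted when the outer arm is blocked. Because $\|z_A-z_B\|^2=2\epsilon$, every arm of the two links has order at least 2. The first-order spectrum therefore has the same lines as before. However, the forward arms of both links now obey

$$p_f\le\tfrac29\,\epsilon^2(2L\epsilon)^{n-1},$$

where $L$ refers to one link. Every path from the source to the loop, and every path from the loop to the detector, is interrupted through order $n$.

We next ask how much of this is forced. The following bounds hold for every interferometer of Sec. II, with any losses and internal modes.

**Result 2.**

*(a) At a bright port, every border has a forward arm of order at most $1+\log_2N$.*

*(b) If $m(S)\ne0$, some route containing $S$ has all its arms of order at most $|S|+\log_2(L+1)$.*

*(c) If $m(S)\neq0$, the arms of order at most $|S|+1$ connect $S$ to the source and the detector when their directions are ignored.*

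Taking $S=\emptyset$ in (b) shows that, at a bright port, a complete route appears by order $\lfloor\log_2(L+1)\rfloor$. The link $\Lambda_n$ with all $M_k=2$ is bright and has $N=2^{n-1}$ and $L=2^n-1$. Thus **$2^{n-1}$ forward crossings and routes of $2^n-1$ arms are exactly what is needed to reach order $n$ at a bright port**.

The proof of (a) and (b) is a binary search. It parallels the logarithmic degree bounds of Buss and Pitassi for algebraic proofs of the induction principle [15], although we use none of their results.

If $m(S)\ne0$, the arms of $S$ lie on a common route and so have a definite sequence. A *gap* of $S$ is a pair of junctions $(u,v)$, where $u$ is the source or the end of an arm of $S$. The junction $v$ is the start of the next arm of $S$, or the detector if there is none. We first show the following.

> Divide the junctions between Alice and Bob in any way. Suppose that $m(S)\neq0$ and that a gap $(u,v)$ has $u$ at Alice and $v$ at Bob. Let $K\ge1$ be the largest number of forward arms on a path from $u$ to $v$. Then some $S'\supset S$ contains a forward arm and satisfies $m(S')\ne0$ and $|S'|\le|S|+1+\log_2K$.

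We use induction on $K$ and consider only arms on paths from $u$ to $v$. Let $h(w)$ be the largest number of forward arms on a path from $u$ to the junction $w$. Along any path from $u$ to $v$, this function rises from $0$ to $K$ without decreasing. Put $k=\lfloor K/2\rfloor$. Each such path contains exactly one arm $e:w\to w'$ with $h(w)\le k<h(w')$. Summing over these arms,

$$m(S)=\sum_e m(S\cup\{e\}).\tag{13}$$

Choose $e$ with a nonzero term. If $e$ is a forward arm, we are done. Otherwise $w$ belongs to Bob or $w'$ belongs to Alice.

- If $w$ belongs to Bob, then $(u,w)$ is a gap of $S\cup\{e\}$ from Alice to Bob. Its paths have at most $k$ forward arms.
- If $w'$ belongs to Alice, then $(w',v)$ is such a gap. Its paths have at most $K-h(w')\le K-k-1\le k$ forward arms.

For $K=1$ neither case is possible, since a path from Alice to Bob needs a forward arm. For $K\ge2$, induction gives

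$$|S'|\le(|S|+1)+1+\log_2k\le|S|+1+\log_2K,$$

as claimed. Part (a) is the case $S=\emptyset$.

For (b), call an arm *low* if its order is at most $|S|+\log_2(L+1)$. The arms of $S$ are low, so it suffices to bridge each gap $(u,v)$ with low arms. Give Alice all junctions that can be reached from $u$ along low arms, and give Bob the rest. Then no forward arm is low. Suppose that $v$ belongs to Bob. Successive forward arms on a path are separated by a return arm, so $K\le(L+1)/2$. The claim then supplies a low forward arm, which is a contradiction.

For (c), fix a gap $(u,v)$. Give Alice all junctions joined to $u$, regardless of direction, by arms of order at most $|S|+1$. If $v$ belongs to Bob, every path from $u$ to $v$ has one more forward arm than return arms. Summing over the arms on these paths,

$$m(S)=\sum_{\text{forward}}m(S\cup\{e\})-\sum_{\text{return}}m(S\cup\{e\}).$$

Some arm across the border therefore has order at most $|S|+1$, again a contradiction. ∎

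For $S=\emptyset$, the last identity is the known continuity equation for weak values [16]. Part (c) explains why the completely detached trajectory of Ref. [3] required a dark port, and why it is attached again at second order. At a bright port, a trajectory without a complete route must be a zigzag, like $X$, $R$, $Y$ in Fig. 1.

Our last result limits the detection probability. Merely spreading a photon over many parallel arms already lowers $\sum_fp_f$ [17]. We therefore use the sum of square roots, which such spreading does not reduce.

**Result 3.** *For every interferometer, every border and every $\epsilon$,*

$$\sum_{f\ \text{forward}}\sqrt{\frac{p_f}{\epsilon}}\ \ge\ \frac{(N+1)\sqrt P-(N-1)}{2}.\tag{14}$$

*Consequently, if no forward arm has order 1,*

$$P_0\le\Big(\frac{N-1}{N+1}\Big)^2 .\tag{15}$$

*The link $\Lambda_2$ with $M_1=N$ attains this value for every $N\ge2$.*

Let $\Psi=T(Z)|0\cdots0\rangle$, and let $v_e$ be the part of $\Psi$ contributed by the routes through $e$. By Eq. (2), $\|v_e\|=\sqrt{p_e/\epsilon}$. Let $V$ be the sum of $v_f$ over the forward arms.

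Label each return arm by the largest number of forward arms on a path from the source to it. The labels lie between $1$ and $N-1$. They increase strictly along a route, since a forward arm separates any two return arms. Let $W_j$ be the sum of $v_e$ over the return arms with label $j$. Every route has one more forward arm than return arms, so

$$\Psi=V-\sum_{j=1}^{N-1}W_j .$$

Insert a phase of $\pi$ into all return arms with label $j$. No route meets two of them, so the output becomes $\Psi-2W_j$. The modified interferometer is still passive, and hence $\|\Psi-2W_j\|\le1$. Adding these $N-1$ vectors gives

$$\|(N+1)\Psi-2V\|\le N-1 .$$

The triangle inequality yields Eq. (14), and the limit $\epsilon\to0$ yields Eq. (15). Equality for $\Lambda_2$ is Eq. (8) with $\tau=1$. ∎

Thus return arms are indispensable at a bright port, and no finite interferometer can make the detection exactly certain. The value $1/9$ of Fig. 1 is the best possible with two forward crossings.

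Let us comment on the interpretation. For a single-mode arm, $m(\{e\})$ is the product of the forward and backward evolving amplitudes. The first-order trajectories above therefore agree with the overlap rule of the two-state vector formalism used in Refs. [1,3]. That rule does not distinguish order 2 from order $n$, whereas Eq. (4) does. By the weak-trace criterion used for counterfactual communication [6,11], the detected photon was in none of the channels leading to Bob, although it is Bob who detects it.

All these statements concern photons found at the chosen port. Records of the forward arms are still created at first order, but the photons that carry them leave through other exits. Our results therefore do not exclude interpretations with continuous unobserved paths, such as that of Ref. [5]. They show that such paths cannot in general be recovered from the detected photons by going to any fixed order in the coupling.

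## V. CONCLUSIONS

We have shown that the operational trajectory of a photon can lack a route from source to detector to any prescribed order, while the photon is detected with probability arbitrarily close to one. The construction needs only beam splitters and the markers already used in Ref. [3]. At a bright port, a complete route always appears by order $\lfloor\log_2(L+1)\rfloor$, and this bound is attained. For suppression of the first-order record, we have also found the exact optimal detection probability for each number of crossings.

We have not determined the best detection probability for given $N$ when $n\ge3$. Our shortest links, with $N=2^{n-1}$, have the small amplitude $\tau_n=1/(2^N-1)$, while our efficient links use $N=5^{n(n-1)/2}Q^{n-1}$ crossings. It would be interesting to find the optimal trade-off between these regimes. The five-arm interferometer of Fig. 1 offers a first experimental test.
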